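\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theomain}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\im}{{\rm i}}
\newcommand{\U}{{\mathcal U}}

\numberwithin{equation}{section}

\begin{document}
\title[Non-uniform continuity for the half-wave equation]{On the failure of uniform continuity for the cubic periodic half-wave flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Georgiev, Tzvetkov and Visciglia that the flow of the cubic half-wave equation on the circle is not uniformly continuous on bounded sets of $H^s$ for $1/4<s<1/2$. The argument covers the whole range $0<s\leq 1/2$.
\end{abstract}

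\maketitle

\section{Introduction}
This note concerns the defocusing cubic half-wave equation on the circle $\T=\R/(2\pi\Z)$:
\begin{equation}\label{HW}
\begin{cases}
(\im\partial_t-|D_x|)u=|u|^2u, \qquad (t,x)\in\R\times\T,\\
u(0,x)=f(x).
\end{cases}
\end{equation}
The question is for which $s$ the solution depends on $f$ in a uniformly continuous way on the balls of $H^s=H^s(\T)$.

By \cite[Proposition~1]{GG12}, each $f\in H^{1/2}$ gives rise to a unique solution $u\in C(\R;H^{1/2})$, and $u\in C(\R;H^s)$ whenever $f\in H^s$ with $s>1/2$. This gives a meaning to the statement below, and it is the only result on \eqref{HW} that our proof uses. For $s>1/2$ the space $H^s$ is an algebra, so the flow is Lipschitz on each ball for a short time. For $0<s\leq1/2$ the following holds instead.

\begin{theomain}\label{main}
Let $0<s\leq 1/2$. There are sequences $f_n,\tilde f_n\in C^\infty(\T)$, bounded in $H^s$, with
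$$
\lim_{n\to\infty}\|f_n-\tilde f_n\|_{H^s}=0,
$$
such that the solutions $u_n,\tilde u_n$ of \eqref{HW} starting from $f_n,\tilde f_n$ satisfy
$$
\liminf_{n\to\infty}\|u_n-\tilde u_n\|_{L^\infty([0,T];H^s)}>0
\qquad\text{for every } T>0.
$$
\end{theomain}

For $1/4<s<1/2$ this is the main theorem of Georgiev, Tzvetkov and Visciglia \cite{GTV}, who expected that the condition $s>1/4$ could be dropped. Choffrut and Pocovnicu \cite{CP} obtained the analogous result on the real line for $0<s<1/2$. We know of no earlier proof on the circle for $0<s\leq 1/4$, or for the energy space $H^{1/2}$.

The proofs in \cite{GTV,CP} start from two travelling waves of the Szeg\H{o} equation of G\'erard and Grellier \cite{GG10} whose speeds differ slightly. If their amplitude is $M$, such waves need a time much longer than $M^{-2}$ to drift apart, while the elementary local theory only reaches times of order $M^{-2}$. The main work is then to compare the two equations beyond this scale. This is done with a smoothing estimate and a two-norm Gronwall argument in \cite{GTV}, and with a long time approximation theorem and scaling in \cite{CP}.

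We choose data for which the separation takes place \emph{within} the time of the local theory. To a high frequency wave packet $g$ we add a function $h$ of lower frequency which is small in $H^s$ but has a large amplitude $M$. The interaction $2|h|^2g$ has size $M^2$ in $H^s$. At time $\delta M^{-2}$ it therefore contributes an amount of order $\delta$ to the first Picard iterate, and the error of this iterate is $O(\delta^2)$. It remains to fix a small $\delta$. No special solutions, smoothing estimates or long time approximations are involved.

The ingredients have been used before. The high-low choice of data goes back to Koch and Tzvetkov \cite{KT} for the Benjamin--Ono equation. Li, Yu and Zhu \cite{LYZ} combined it with a first order expansion in time for the Camassa--Holm equation, and their scheme is the closest to ours. Proving ill-posedness through a dominant Picard iterate is the method of Bejenaru and Tao \cite{BT}. It was developed for norm inflation in \cite{IO,Ki,Oh,CP}, using algebras of Wiener type and data with non-negative Fourier transform; see also \cite{SW}, where a logarithmic profile treats the endpoint $s=1/2$ for the hyperbolic Schr\"odinger equation. Finally, G\'erard and Grellier tested the first iterate on positive frequencies to show that it is unbounded on $H^s$, $s<1/2$, for \eqref{HW} \cite{GG12}, and that the Szeg\H{o} flow is not $C^3$ on $H^{1/2}$ \cite[Remark~1]{GG10}. Statements of that kind do not by themselves exclude uniform continuity.

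The next three sections contain the complete proof of Theorem~\ref{main}.

\section{Special initial data}
Fix $s\in(0,1/2]$. For $f=\sum_{k\in\Z}\widehat f(k)e^{\im kx}$ we use the Sobolev and Wiener norms
$$
\|f\|_{H^s}^2=\sum_{k\in\Z}\langle k\rangle^{2s}|\widehat f(k)|^2,
\qquad
\|f\|_W=\sum_{k\in\Z}|\widehat f(k)|,
$$
where $\langle k\rangle=\max(1,|k|)$. We write $P$ for the projection onto the frequencies $k\geq0$, and we set $F(f)=|f|^2f$.

For $n\geq1$, take an integer $N=N_n\geq(3n)^{1/(2s)}$ and define
$$
M_n=\Big(\sum_{k=1}^n\frac1k\Big)^{1/3},\qquad
h_n=\frac1{M_n^2}\sum_{k=1}^n\frac{e^{\im kx}}{k},\qquad
g_n=\frac1{\sqrt{3n}}\sum_{k=N+1}^{N+3n}\frac{e^{\im kx}}{k^s}.
$$
Then $1\leq M_n\to\infty$. From $k^{2s-2}\leq k^{-1}$ and $\sqrt{3n}\,N^{-s}\leq1$ we read off
\begin{equation}\label{sizes}
\|h_n\|_{H^s}\leq M_n^{-1/2},\qquad \|h_n\|_W=M_n,\qquad
\|g_n\|_{H^s}=1,\qquad \|g_n\|_W\leq1.
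\end{equation}

\begin{proposition}\label{lower}
For every $n\geq1$,
$$
\|PF(g_n+h_n)-PF(g_n)\|_{H^s}\geq \tfrac12M_n^2.
$$
\end{proposition}

\begin{proof}
We drop the index $n$ from $g_n,h_n,M_n$. The functions $g,h,\bar g,\bar h$ have non-negative Fourier coefficients, and hence so does every term in the expansion of
$$
G=F(g+h)-F(g)=(g+h)^2(\bar g+\bar h)-g^2\bar g.
$$
One of these terms is $2|h|^2g$. Let $N+n<k\leq N+2n$. For $1\leq j,l\leq n$ the integer $k-j+l$ lies in $(N,N+3n]$ and is at most $2k$, so that $2\widehat g(k-j+l)\geq\widehat g(k)$. Therefore
$$
\widehat G(k)\geq 2\sum_{j,l=1}^n\widehat h(j)\,\widehat h(l)\,\widehat g(k-j+l)
\geq \|h\|_W^2\,\widehat g(k)=\frac{M^2}{\sqrt{3n}\,k^s}.
$$
These $n$ values of $k$ already give $\|PG\|_{H^s}^2\geq M^4/3$.
\end{proof}

\section{Reduction to a short time expansion}
Let $\U(t)=e^{-\im t|D_x|}$. All that we need to know about the flow is the following Taylor formula, in which the constants do not depend on $M$.

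\begin{proposition}\label{taylor}
Let $M>0$, and let $f\in C^\infty(\T)$ satisfy
$$
Pf=f,\qquad \|f\|_{H^s}\leq2,\qquad \|f\|_W\leq2M.
$$
Then, for $0\leq t\leq10^{-3}M^{-2}$, the solution of \eqref{HW} satisfies
$$
\|P\U(-t)u(t)-f+\im t\,PF(f)\|_{H^s}\leq 5000\,(tM^2)^2.
$$
\end{proposition}

Let us deduce Theorem~\ref{main} from it. Put
$$
f_n=g_n,\qquad \tilde f_n=g_n+h_n,\qquad t_n=\delta M_n^{-2},\qquad \delta=10^{-5}.
$$
By \eqref{sizes}, both trigonometric polynomials $f_n,\tilde f_n$ meet the hypotheses of Proposition~\ref{taylor} with $M=M_n$. In particular they are bounded in $H^s$, and $\|f_n-\tilde f_n\|_{H^s}\leq M_n^{-1/2}\to0$. The operator $P\U(-t_n)$ has norm one on $H^s$. Subtracting the two expansions and applying Proposition~\ref{lower}, we obtain
\begin{align*}
\|\tilde u_n(t_n)-u_n(t_n)\|_{H^s}
&\geq t_n\|PF(\tilde f_n)-PF(f_n)\|_{H^s}-\|h_n\|_{H^s}-10^4\delta^2\\
&\geq \frac\delta2-M_n^{-1/2}-\frac\delta{10}.
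\end{align*}
The last expression tends to $2\delta/5>0$. Since $t_n\to0$ and the solutions are continuous in time with values in $H^s$, Theorem~\ref{main} follows.

\section{Proof of Proposition~\ref{taylor}}
We work with the single norm
$$
\|a\|_X=\|a\|_{H^s}+M^{-1}\|a\|_W,
$$
which is preserved by $\U(t)$ and by complex conjugation. Young's convolution inequality and the bound $\langle j+l\rangle^s\leq\langle j\rangle^s+\langle l\rangle^s$ give
$$
\|ab\|_W\leq\|a\|_W\|b\|_W,\qquad
\|ab\|_{H^s}\leq\|a\|_{H^s}\|b\|_W+\|a\|_W\|b\|_{H^s},
$$
and hence $\|ab\|_X\leq M\|a\|_X\|b\|_X$. As $F(a)-F(b)=(a-b)(a+b)\bar a+b^2(\bar a-\bar b)$, it follows that for $\|a\|_X,\|b\|_X\leq5$ we have
\begin{equation}\label{cubic}
\|F(a)\|_X\leq125M^2,\qquad \|F(a)-F(b)\|_X\leq75M^2\|a-b\|_X.
\end{equation}

The solution $u$ belongs to $C(\R;H^1)$, so it is continuous for the norm $\|\cdot\|_X$, and it obeys Duhamel's formula
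\begin{equation}\label{duhamel}
\U(-t)u(t)=f-\im\int_0^t\U(-\tau)F(u(\tau))\,d\tau.
\end{equation}
Let $0\leq t\leq10^{-3}M^{-2}$. If $\|u\|_X\leq5$ on $[0,t]$, then \eqref{cubic} and \eqref{duhamel} yield
\begin{equation}\label{first}
\|u(t)-\U(t)f\|_X\leq125M^2t\leq\tfrac18,
\end{equation}
and thus $\|u(t)\|_X<5$, because $\|f\|_X\leq4$. By continuity, $\|u\|_X$ never reaches $5$ on $[0,10^{-3}M^{-2}]$, and \eqref{first} holds on the whole of this interval.

On the range of $P$, the operator $\U(\tau)$ is the translation $a\mapsto a(\cdot-\tau)$. Both $P$ and $F$ commute with translations, and $f=Pf$. Consequently $PF(\U(\tau)f)=\U(\tau)PF(f)$, and applying $P$ to \eqref{duhamel} we find
$$
P\U(-t)u(t)-f+\im t\,PF(f)
=-\im\int_0^t\U(-\tau)P\big[F(u(\tau))-F(\U(\tau)f)\big]\,d\tau.
$$
By \eqref{cubic} and \eqref{first}, the $H^s$ norm of the right-hand side is at most
$$
\int_0^t75M^2\cdot125M^2\tau\,d\tau\leq5000\,(tM^2)^2.
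$$
This proves Proposition~\ref{taylor}, and with it Theorem~\ref{main}. \qed

\end{document}
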